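\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\jj}{\mathbf j}
\newcommand{\PD}{\widehat{\mu}_\theta}

\begin{document}
\title[Coagulation-fragmentation and relative entropy]
{Relative entropy and the invariant Poisson-Dirichlet measure of a coagulation-fragmentation process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Markov chain on partitions of a unit mass in which two size-biased picks lead to a merge with probability $\beta_m$ if they differ, and to a uniform split with probability $\beta_s$ if they agree. Mayer-Wolf, Zeitouni and Zerner proved that the Poisson-Dirichlet law of parameter $\beta_s/\beta_m$ is reversing, and that no other ``analytic'' law is invariant. We give a short, elementary proof which needs no analyticity assumption. Invariance is applied to two functions of a sampled permutation: its number of cycles and its log-likelihood ratio with respect to the Ewens measure.
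\end{abstract}
\maketitle

\section{Introduction and statement of results}

Write $|x|=\sum_i x_i$ for a finite or infinite sequence $x$, and let
\[
\Omega_1:=\left\{p=(p_i)_{i\ge1}\ :\ p_1\ge p_2\ge\ldots\ge0,\ |p|=1\right\}.
\]
We give $\Omega_1$ the product topology, which on this set agrees with the $\ell_1$ topology. Fix $\beta_m,\beta_s\in(0,1]$. The {\it coagulation-fragmentation process} of Mayer-Wolf, Zeitouni and Zerner \cite{MZZ}, with uniform splitting, moves from $p$ by drawing two independent indices $i,j$ with law $p$. If $i\ne j$, then $p_i$ and $p_j$ are merged with probability $\beta_m$. If $i=j$, then $p_i$ is split uniformly with probability $\beta_s$.

For $\beta_m=\beta_s=1$, Tsilevich \cite{Ts1} showed that the Poisson-Dirichlet law of parameter $1$ is invariant, and Vershik conjectured that no other law is. The main result of \cite{MZZ} identifies a reversing Poisson-Dirichlet law for all $\beta_m,\beta_s$, and proves uniqueness within a class of analytic measures. Pitman \cite{Pit}, building on Gnedin and Kerov \cite{GK}, found a simple proof of the invariance. Vershik's conjecture was proved by Diaconis, Mayer-Wolf, Zeitouni and Zerner \cite{DMZZ} using characters of the symmetric group, and again by Schramm \cite{Sch} using a coupling. That coupling has since been adapted to chains in which splits may be rejected \cite{BKLM,OT}. The proof given here treats all parameters at once and uses neither power series, nor characters, nor a coupling of chains.

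To state the result, let $M_{ij}p$ be $p$ with $p_i,p_j$ replaced by their sum, and let $S_i^up$ be $p$ with $p_i$ replaced by $up_i$ and $(1-u)p_i$, both sequences being ranked afterwards. The transition kernel $K$ acts on bounded Borel functions by
\begin{equation}\label{kernel}
\begin{split}
KF(p)-F(p)={}&\beta_m\sum_{i\ne j}p_ip_j\big(F(M_{ij}p)-F(p)\big)\\
&+\beta_s\sum_ip_i^2\int_0^1\big(F(S_i^up)-F(p)\big)\,du .
\end{split}
\end{equation}
This is the kernel $K_{\sigma,\beta_m,\beta_s}$ of \cite{MZZ} with $\sigma=U(0,1/2]$. Denote by $\mathcal M_1(\Omega_1)$ the set of Borel probability measures on $\Omega_1$. Such a measure $\mu$ is {\it invariant} if $\mu K=\mu$, and {\it reversing} if $\mu(dp)K(p,dq)$ is symmetric.

For $\theta>0$, let $X=(X_i)_{i\ge1}$ be the ranked points of a Poisson process on $(0,\infty)$ with intensity $\nu_\theta(dx)=\theta x^{-1}e^{-x}dx$. Their sum $|X|$ has the Gamma density $z^{\theta-1}e^{-z}/\Gamma(\theta)$, and the {\it Poisson-Dirichlet law} $\PD$ is the law of $X/|X|$; see \cite{Ki1}.

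Finally, let $\bar\Omega^k_<:=\{x\in[0,1]^k:|x|<1\}$, and let $\N^k_{\ne}$ be the set of $k$-tuples of distinct indices. For $\mu\in\mathcal M_1(\Omega_1)$ and Borel sets $A\subset\bar\Omega^k_<$ put
\[
\mu_k(A):=\int\sum_{\jj\in\N^k_{\ne}}p_{j_1}\cdots p_{j_k}\,\mathbf 1_A(p_{j_1},\ldots,p_{j_k})\,d\mu(p).
\]
The class $\mathcal A$ of \cite{MZZ} consists of those $\mu$ for which each $\mu_k$ has a Lebesgue density that extends real analytically to a neighborhood of $\bar\Omega^k_<$.

\begin{theorem}\label{main} {\bf (Poisson-Dirichlet law)}
Let $\theta=\beta_s/\beta_m$.\\
(a) The measure $\PD$ lies in $\mathcal A$ and is reversing, hence invariant, for $K$.\\
(b) If $\mu\in\mathcal M_1(\Omega_1)$ is $K$-invariant, then $\mu=\PD$.
\end{theorem}

With the additional hypothesis $\mu\in\mathcal A$ in (b), this is \cite[Theorem 3]{MZZ}. That the hypothesis can be dropped is the first conjecture in \cite[Section 6]{MZZ}. We know of no earlier proof of that conjecture which covers every $\theta>0$.

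The idea is to sample from $\mu$ a permutation of $n$ points, and to consider the relative entropy $H_n$ of its law with respect to the Ewens measure. One step of the chain uses up just two sample points. As a result, for invariant $\mu$, any failure of detailed balance keeps $H_n-H_{n-2}$ bounded away from zero, so that $H_n$ grows at least linearly. But the permutation has few cycles, which forces $H_n=O(\log^2n)$. This scheme is modeled on the free energy method of Holley \cite{Ho} and Holley and Stroock \cite{HS} for stochastic Ising models, with the two points in the role of the boundary of a box.

Section \ref{sec-pre} translates the problem to permutations. The two entropy estimates are proved in Section \ref{sec-ent}, and Theorem \ref{main} in Section \ref{sec-PD}. Section \ref{sec-rem} compares the argument with earlier ones and records further debts to them.

\section{Preliminaries}\label{sec-pre}

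From now on $\theta=\beta_s/\beta_m$. The material of this section is known in substance, and we include proofs for completeness. The permutations below are the {\it virtual permutations} of \cite{KOV} attached to Kingman's paintbox \cite{Ki2}; see also \cite{NN}. Their relation to the chain, including Lemma \ref{stat} for $\beta_m=\beta_s=1$, is due to Vershik and Tsilevich; see \cite{Ts1} and \cite[Section 3]{Ts2}.

For $w$ in the symmetric group $\Sym_n$, let $c(w)$ be the number of its cycles, and let $\lambda(w)\in\Omega_1$ be the ranked sequence of its cycle lengths divided by $n$. For $n\ge3$, let $\pi:\Sym_n\to\Sym_{n-2}$ delete $1$ and $2$ from their cycles and lower the other labels by $2$.

Let $p$ have law $\mu\in\mathcal M_1(\Omega_1)$. Take disjoint oriented circles whose lengths are the positive parts of $p$. Given $p$, let $U_1,U_2,\ldots$ be independent uniform points on the union of these circles. Define $W_n\in\Sym_n$ by setting $W_n(i)=j$ if $U_j$ is the first of $U_1,\ldots,U_n$ reached after leaving $U_i$ in the positive direction. (Thus $W_n(i)=i$ if $U_i$ is alone on its circle.) Let $P_n$ be the law of $W_n$. We shall use three properties.
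\begin{itemize}
\item[(P1)] $P_n$ is invariant under conjugation, since the $U_i$ are exchangeable.
\item[(P2)] Deleting $n$ from its cycle turns $W_n$ into $W_{n-1}$. Likewise, $\pi(W_n)$ is the permutation defined by $U_3,\ldots,U_n$, and has law $P_{n-2}$.
\item[(P3)] By the law of large numbers and Scheff\'e's lemma, $\lambda(W_n)\to p$ a.s. In particular, the sequence $(P_n)_n$ determines $\mu$.
\end{itemize}

\begin{lemma}\label{ewens}
If $\mu=\PD$, then $\mu_k$ has density $\theta^k(1-|x|)^{\theta-1}$, and $P_n$ is the Ewens measure
\[
Q_n(w):=\frac{\theta^{c(w)}}{\theta(\theta+1)\cdots(\theta+n-1)}\,.
\]
\end{lemma}

\begin{proof}
Mecke's formula \cite[Theorem 4.4]{LP} gives, for Borel $h\ge0$,
\[
E\sum_{\jj\in\N^k_{\ne}}h(X_{j_1},\ldots,X_{j_k},|X|)=\int E\,h(y,|y|+|X|)\,\nu_\theta^{\otimes k}(dy).
\]
Hence, with $s=|y|+z$,
\[
\mu_k(A)=\int_{(0,\infty)^{k+1}}\mathbf 1_A(y/s)\,\frac{\theta^k}{s^k}\,\frac{z^{\theta-1}e^{-s}}{\Gamma(\theta)}\,dy\,dz
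=\int_A\theta^k(1-|x|)^{\theta-1}dx,
\]
where we substituted $y=sx$, $z=s(1-|x|)$, $dy\,dz=s^k\,dx\,ds$, and integrated out $s$. Now let $w\in\Sym_n$ have cycle lengths $n_1,\ldots,n_k$. The $(m-1)!$ cyclic orders of $m$ uniform points on a circle are equally likely, so by Dirichlet's integral
\[
P_n(w)=\int\prod_{i=1}^k\frac{x_i^{n_i-1}}{(n_i-1)!}\,d\mu_k(x)=\frac{\theta^k\,\Gamma(\theta)}{\Gamma(\theta+n)}=Q_n(w).\qedhere
\]
\end{proof}

We turn to the dynamics. Let $n\ge2$, let $\tau$ be the transposition $(1\,2)$, and write $w\tau=w\circ\tau$. If $1$ and $2$ lie in the same cycle of $w$, then in $w\tau$ this cycle is split so as to separate them, and we put $\beta(w):=\beta_s$. Otherwise their two cycles are merged in $w\tau$, and we put $\beta(w):=\beta_m$. Since $\beta_s=\theta\beta_m$, the weights $r_n:=\beta\,Q_n$ satisfy the detailed balance equation
\begin{equation}\label{balance}
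r_n(w\tau)=r_n(w).
\end{equation}

Now cut the circles at $U_1$ and $U_2$, and reconnect them so that the arc arriving at $U_1$ continues along the arc that left $U_2$, and vice versa. Each of the two points stays with its arriving arc. If they lay on one circle, this splits it uniformly. Otherwise it merges their two circles. Let $p'$ be the new ranked sequence of lengths, and let $B:=\beta(W_n)$, which does not depend on $n$. Then (\ref{kernel}) reads
\begin{equation}\label{step}
KF(p)-F(p)=E\big[B\,(F(p')-F(p))\,\big|\,p\big].
\end{equation}
On the new circles, $U_1,\ldots,U_n$ define the permutation $W_n\tau$. Moreover, given $(p,U_1,U_2)$, the points $U_3,U_4,\ldots$ are independent and uniform on the new circles as well as on the old ones. In particular, as in (P3), $\lambda(W_n\tau)\to p'$ a.s.

\begin{lemma}\label{stat}
If $\mu$ is $K$-invariant, then for all $n\ge3$ and $\varphi:\Sym_{n-2}\to\R$,
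\[
E\big[B\,\varphi(\pi(W_n\tau))\big]=E\big[B\,\varphi(\pi(W_n))\big].
\]
\end{lemma}

\begin{proof}
Let $F(q)$ be the mean of $\varphi(W_{n-2})$ when the circles have the fixed lengths $q\in\Omega_1$. Conditioning on $(p,U_1,U_2)$ shows that the two sides are $E[BF(p')]$ and $E[BF(p)]$. By (\ref{step}), they differ by $\int(KF-F)\,d\mu=0$.
\end{proof}

\section{Entropy estimates}\label{sec-ent}

In this section $\mu$ is $K$-invariant. With $0\log0=0$, set
\[
f_n:=\frac{P_n}{Q_n}\,,\qquad H_n:=\sum_{w\in\Sym_n}P_n(w)\log f_n(w).
\]
We apply Lemma \ref{stat} first to $\varphi=c$ and then to $\varphi=\log f_{n-2}$.

\begin{lemma}\label{growth}
There is a constant $C=C(\theta)$ such that $H_n\le C\log^2n$ for all $n\ge2$.
\end{lemma}

\begin{proof}
For $n\ge3$ and $w\in\Sym_n$, let $c_0(w):=c(w)-c(\pi(w))$ be the number of cycles of $w$ contained in $\{1,2\}$. Lemma \ref{stat} with $\varphi=c$ gives
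\[
E\big[B\,(c_0(W_n\tau)-c_0(W_n))\big]=E\big[B\,(c(W_n\tau)-c(W_n))\big].
\]
The right side does not depend on $n$, because $c(W_n\tau)-c(W_n)$ is $1$ if $U_1,U_2$ share a circle and $-1$ if not. The left side tends to $0$ by bounded convergence, because the old and new circles through $U_1$ and $U_2$ have positive length, and so a.s.\ receive further points. Hence the left side vanishes for every $n\ge3$.

Now $c_0(w\tau)-c_0(w)$ equals $1$ if $w(1)=2$ or $w(2)=1$, equals $-1$ if $w(1)=1$ or $w(2)=2$, and is $0$ otherwise. Therefore
\[
\beta_mP[W_n(1)=1\text{ or }W_n(2)=2]=\beta_sP[W_n(1)=2\text{ or }W_n(2)=1].
\]
By (P1), the right side is at most $2\beta_s/(n-1)$, and so
\[
P[W_n(n)=n]=P[W_n(1)=1]\le\frac{2\theta}{n-1}\,.
\]
Since $c(W_n)-c(W_{n-1})$ is the indicator of $\{W_n(n)=n\}$, summation yields
\begin{equation}\label{cycles}
E\,c(W_n)\le2+2\theta\log n .
\end{equation}

A permutation commuting with $w$ is determined by its values at one point of each cycle of $w$. So the conjugacy class of $w$ has at least $n!/n^{c(w)}$ elements, and $P_n(w)\le n^{c(w)}/n!$ by (P1). Thus
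\[
f_n(w)\le\Big(\frac n\theta\Big)^{c(w)}\prod_{j=1}^n\frac{\theta+j-1}{j}\le\Big(\frac n\theta\Big)^{c(w)}(en)^\theta .
\]
As $H_n=E\log f_n(W_n)$, the claim follows from (\ref{cycles}).
\end{proof}

For $n\ge2$ we measure the failure of detailed balance for $P_n$ by
\begin{equation}\label{defect}
\Delta_n:=\sum_{w}\big|\beta(w)P_n(w)-\beta(w\tau)P_n(w\tau)\big|
=\sum_{w}r_n(w)\,\big|f_n(w)-f_n(w\tau)\big| ,
\end{equation}
where the sums run over $\Sym_n$ and the second equality comes from (\ref{balance}).

\begin{lemma}\label{increment}
For all $n\ge3$, $\ \Delta_n^2\le16\,(H_n-H_{n-2})$.
\end{lemma}

\begin{proof}
Write $r=r_n$, $f=f_n$, $\tilde f(w)=f(w\tau)$ and $g=f_{n-2}\circ\pi$. We show that $f$ and $\tilde f$ are equally far from $g$, and that $f$ is close to $g$. Since $rf=\beta P_n$, the substitution $w\mapsto w\tau$ and (\ref{balance}) turn Lemma \ref{stat} into
\begin{equation}\label{fibre}
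\sum r\,\tilde f\;(\varphi\circ\pi)=\sum r\,f\;(\varphi\circ\pi).
\end{equation}
By (P2), $f$ vanishes wherever $g$ does. So does $\tilde f$, by (\ref{fibre}) with $\varphi=\mathbf 1_{\{f_{n-2}=0\}}$.

Let $d(a,b):=a\log(a/b)-a+b$ for $a,b>0$, and $d(0,b):=b$ for $b\ge0$. The inequality $\log t\ge1-1/t$ at $t=\sqrt{a/b}$ shows that
\begin{equation}\label{hell}
d(a,b)\ge\big(\sqrt a-\sqrt b\,\big)^2 .
\end{equation}
The heart of the proof is the line
\begin{equation}\label{key}
\sum r\,d(\tilde f,g)=\sum r\,d(f,g)\le\sum Q_n\,d(f,g)=H_n-H_{n-2}.
\end{equation}
For the first equality, note that replacing $f$ by $\tilde f$ leaves $\sum r\,(f\log f-f)$ unchanged by (\ref{balance}). It also leaves $\sum rf\log g$ unchanged, by (\ref{fibre}) with $\varphi=\log f_{n-2}$ (and $\varphi=0$ where $f_{n-2}=0$). The inequality holds because $r\le Q_n$ and $d\ge0$. The last equality holds because $\pi$ maps $P_n$ to $P_{n-2}$ and $Q_n$ to $Q_{n-2}$, by (P2) and Lemma \ref{ewens}, so that $\sum Q_nf\log g=H_{n-2}$ and $\sum Q_ng=\sum Q_nf=1$.

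Let $\|\cdot\|$ be the norm of $L^2(r)$. By (\ref{hell}) and (\ref{key}), both $f^{1/2}$ and $\tilde f^{1/2}$ lie within $(H_n-H_{n-2})^{1/2}$ of $g^{1/2}$. Both have squared norm $E[B]\le1$. By the Cauchy-Schwarz inequality,
\[
\Delta_n\le\big\|f^{1/2}+\tilde f^{1/2}\big\|\;\big\|f^{1/2}-\tilde f^{1/2}\big\|\le4\,(H_n-H_{n-2})^{1/2}.\qedhere
\]
\end{proof}

\section{Reversibility and uniqueness}\label{sec-PD}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Let $\mu=\PD$. The densities in Lemma \ref{ewens} are real analytic on the open half-space $\{x\in\R^k:\sum_ix_i<1\}$, so $\mu\in\mathcal A$. Let $F,G$ be bounded and continuous on $\Omega_1$. By Lemma \ref{ewens} and (\ref{balance}),
\[
E\big[B\,F(\lambda(W_n))\,G(\lambda(W_n\tau))\big]=\sum_wr_n(w)\,F(\lambda(w))\,G(\lambda(w\tau))
\]
is symmetric in $F$ and $G$. So is its limit $E[BF(p)G(p')]$, and hence, by (\ref{step}), so is
\[
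\int F\,KG\,d\mu=E\big[(1-B)F(p)G(p)\big]+E\big[BF(p)G(p')\big].
\]
Thus $\mu$ is reversing.

\smallskip\noindent
(b) Let $\mu$ be invariant. For $n\ge3$, deleting $n$ from its cycle maps $P_n$ to $P_{n-1}$, preserves $\beta$, and commutes with $w\mapsto w\tau$. The triangle inequality in the first sum of (\ref{defect}) therefore gives $\Delta_{n-1}\le\Delta_n$. Fix $k\ge2$. By Lemmas \ref{increment} and \ref{growth}, for every $N\ge1$,
\[
\frac{N\Delta_k^2}{16}\le\sum_{j=1}^N\frac{\Delta_{k+2j}^2}{16}\le H_{k+2N}-H_k\le C\log^2(k+2N)-H_k .
\]
Letting $N\to\infty$ yields $\Delta_k=0$, that is, $f_k(w\tau)=f_k(w)$ for all $w\in\Sym_k$. Since $f_k$ is invariant under conjugation, the same holds with any transposition in place of $\tau$. Transpositions generate $\Sym_k$, so $f_k$ is constant and $P_k=Q_k$. As $k$ was arbitrary, (P3) and Lemma \ref{ewens} show that $\mu=\PD$.
\end{proof}

\section{Concluding remarks}\label{sec-rem}

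\noindent
1) The uniqueness proof in \cite{MZZ} derives a hierarchy of integral equations for the densities of the $\mu_k$, and recovers their Taylor coefficients by a multiple induction. The proof in \cite{DMZZ} combines a moment bound on the small parts, a coupling with random transpositions over a growing number of steps, and character estimates. The proof in \cite{Sch} couples two copies of the chain so that equal parts stay matched, and follows the unmatched parts over long times and across scales. Here this work is replaced by Lemmas \ref{growth} and \ref{increment}, each of which involves a single step of the chain.

\smallskip\noindent
2) Deducing invariance from detailed balance for the Ewens measure, as in part (a), is a known route; see \cite{Ts1} for $\theta=1$ and \cite[Section 6]{Ue}. The use of a count of parts as a test function comes from \cite[Section 2]{MZZ}, and the bound $2/(n-1)$ in the proof of Lemma \ref{growth} is a case of \cite[Lemma 2.1]{Sch}. Control of the small parts, which (\ref{cycles}) provides here, is also the first step in \cite{DMZZ}. What appears to be new is the relation (\ref{key}), together with the short derivation of (\ref{cycles}).

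\smallskip\noindent
3) The argument concerns invariant measures only, and does not address the convergence results of \cite{Sch,BKLM,OT}. It also relies on uniform splitting, which makes a step of the chain correspond to a transposition. It therefore says nothing about the second conjecture in \cite[Section 6]{MZZ}, on uniqueness for other splitting measures.

\end{document}
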